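# The optimal rate in the zero dissipation limit to a rarefaction wave with vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the one-dimensional Navier–Stokes–Fourier system with viscosity and heat conductivity proportional to $\epsilon\theta^\alpha$. Li, Wang and Wang constructed global solutions converging to a rarefaction wave with vacuum at the rate $\epsilon^{1/(18\gamma+12\alpha(\gamma-1))}|\ln\epsilon|$. For all $\gamma>1$ and $\alpha\ge0$, we obtain every exponent below $1/\max\{2,\gamma-\alpha(\gamma-1)\}$. We attain the endpoint, without logarithmic loss, in an explicit range that contains $\gamma\le5/3$, $\alpha\le1$. We also prove matching lower bounds: no family of smooth solutions beats $\epsilon^{1/2}$, and when our exponent is smaller than $1/2$ it is optimal among families with bounded entropy and Mach number.

## 1. Introduction and results

Consider

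$$
\begin{aligned}
&\rho_t+(\rho u)_x=0,\\
&(\rho u)_t+(\rho u^2+p)_x=\epsilon(\mu u_x)_x,\\
&\big(\rho(\theta+\tfrac12u^2)\big)_t+\big(\rho u(\theta+\tfrac12u^2)+pu\big)_x=\epsilon(\kappa\theta_x+\mu uu_x)_x,
\end{aligned}\tag{1.1}
$$

where $p=(\gamma-1)\rho\theta$, $\mu=\mu_1\theta^\alpha$ and $\kappa=\kappa_1\theta^\alpha$. The constants $\gamma>1$, $\alpha\ge0$ and $\mu_1,\kappa_1>0$ are arbitrary.

Let $(\rho^R,u^R,\theta^R)(x/t)$ be the 3-rarefaction wave of the Euler equations joining vacuum on the left to a state $(\rho_+,u_+,\theta_+)$ with $\rho_+,\theta_+>0$. Let $u_-$ be the speed of the vacuum front. For a solution of (1.1), set

$$
\operatorname{err}(t)=\big\|(\rho,\rho u,\rho\theta)(\cdot,t)-(\rho^R,\rho^Ru^R,\rho^R\theta^R)(\cdot/t)\big\|_{L^\infty(\mathbb R)}.
$$

### Previous results

For $\alpha>0$, Li, Wang and Wang [1] constructed global smooth solutions with well-prepared data such that

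$$
\sup_{t\ge l}\operatorname{err}(t)\le C_l\,\epsilon^{1/(18\gamma+12\alpha(\gamma-1))}|\ln\epsilon|\qquad(l>0).
$$

To my knowledge this is the best previous rate for that problem. Hou, Liu, Wang and Xu [2] extended the result to three dimensions, with the smaller exponent $1/[4\gamma(9\gamma(\alpha+2)-3)]$. Li and Wang [3] treated constant coefficients.

For isentropic flow with vacuum, Huang, Li and Wang [4] obtained the exponent $\min\{1/6,1/(\gamma+4)\}$ for the density, up to a logarithm. For isentropic flow without vacuum, Xin [5] obtained $\epsilon^{1/4}|\ln\epsilon|$, and Huang and Li [6] improved this to $\epsilon^{1/3}|\ln\epsilon|^2$.

### New results

Put

$$
\beta=\gamma-\alpha(\gamma-1),\qquad m=\max\{2,\beta\},\qquad m_*=1+\alpha(\gamma-1)+\frac{(\gamma-1)^2}{2(\gamma+1)}.
$$

**Theorem 1.** *Let $0<b<1/m$. If $m_*<m$, the value $b=1/m$ is also allowed. There are $\epsilon_0,C,\Lambda>0$ such that, for each $0<\epsilon<\epsilon_0$, system (1.1) has a smooth solution on $\mathbb R\times[0,\infty)$ with $\rho,\theta>0$ and*

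$$
\operatorname{err}(t)\le C\epsilon^b(1+t^{-1})\qquad\text{for all }t>0.\tag{1.2}
$$

*It satisfies $(\rho,u,\theta)_x\in C([0,\infty);L^2)$, $(u,\theta)_{xx}\in L^2(0,\infty;L^2)$, and*

$$
\Lambda^{-1}\le\theta/\rho^{\gamma-1}\le\Lambda,\qquad |u-u_-|^2\le\Lambda\theta.\tag{1.3}
$$

*As $\epsilon\to0$, $(\rho,\rho u,\rho\theta)(x,0)$ converges to the Riemann data for every $x\ne0$.*

**Theorem 2.** *There are $c,\epsilon_0>0$ with the following property. Let $0<\epsilon<\epsilon_0$, take any smooth solution of (1.1) on $\mathbb R\times[1,2]$ with $\rho,\theta>0$, and put $d=\sup_{1\le t\le2}\operatorname{err}(t)$.*

*(a) Then $d\ge c\,\epsilon^{1/2}$.*

*(b) If $\beta>2$ and (1.3) holds, then $d\ge c_\Lambda\epsilon^{1/\beta}$, with $c_\Lambda>0$ independent of $\epsilon$ and of the solution.*

These theorems have the following consequences.

- If $\gamma\le5/3$ and $0\le\alpha\le1$, then $m_*\le7/4<m=2$, so **the optimal rate is exactly $\epsilon^{1/2}$**. For hard spheres ($\gamma=5/3$, $\alpha=1/2$), the rate in [1] is $\epsilon^{1/34}|\ln\epsilon|$.
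- The endpoint is also attained for every $\gamma>1$ when $\alpha\le1/4$, which includes constant coefficients.
- For all parameters, $1/m$ is the supremum of the exponents attainable under (1.3). It is more than nine times the exponent in [1]. If $\beta\le2$, in particular if $\gamma\le2$ or $\alpha\ge1$, optimality does not require (1.3).

I do not prove that the endpoint is attained when $m_*\ge m$, or that (1.3) can be dropped from Theorem 2(b). As in [1], the data in Theorem 1 are well prepared, and the density has a small positive limit as $x\to-\infty$.

### Method and credit

We cut off the vacuum along the wave curve, as in [1, 4]. The proof of Theorem 1 then has three new ingredients.

1. The smoothing length of the wave depends on the density, which removes the logarithmic loss.
2. Correctors of arbitrary order are built globally in time and uniformly in the cutoff.
3. The $H^1$ estimate is weighted by local quantities, so no degenerate coefficient is replaced by its worst value.

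High-order approximate solutions were used by Goodman and Xin [7]. First-order correctors for rarefaction waves, their triangular structure, and backward integration appear in [8, 9]. We also use the classical relative entropy, monotone weights in the spirit of Goodman [10], and the cross term of Kawashima [11].

## 2. The profile and the perturbation equations

We write $X\lesssim Y$ for $X\le CY$. Constants may depend on the fixed parameters, the number of derivatives, and the order $N$ in Section 3. They never depend on $\epsilon,\nu,K,x,t$ unless this is indicated.

### 2.1 Normalization

A Galilean transformation and a scaling, which only changes $\mu_1,\kappa_1$, reduce the problem to $u_-=0$ and $\rho_+=\theta_+=1$. Set

$$
g=\gamma-1,\qquad n=2/g,\qquad c_0=\sqrt{\gamma g},\qquad\lambda_+=(n+1)c_0.
$$

The wave curve and its characteristic speed are

$$
(\rho,u,\theta)=(r,nc_0w,w^2),\qquad w=r^{1/n},\qquad\lambda(r)=\lambda_+w.\tag{2.1}
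$$

The centered wave is given by $w=\min\{1,\max\{0,x/(\lambda_+t)\}\}$.

### 2.2 A smooth simple wave

Write
$$\epsilon=K\nu^m,\qquad 0<K\le1,\quad 0<\nu\le\tfrac14.$$
A constant $a\in(0,1/9]$, depending only on $\gamma$ and $\alpha$, is fixed in (4.1). For $\nu<r<1$ define

$$
z=(r-\nu)(1-r),\qquad\delta(r)=(\nu/z)^{1+a}+(\nu/z)^5,\qquad T=t+\delta(r).
$$

Then $z\le r$, $|z'|\le1$, and $z$ is comparable to the distance from $r$ to $\{\nu,1\}$. Moreover,

$$
\nu/z\le T^{\,i}\qquad\text{for all }\ \tfrac15\le i\le\tfrac9{10}.\tag{2.2}
$$

Let $X'=\lambda'\delta$, with $X(1-\nu)=0$ if $\gamma\le3$ and $X(2\nu)=0$ if $\gamma>3$. Then $X$ is an increasing diffeomorphism from $(\nu,1)$ onto $\mathbb R$. Define $r(x,t)$ by

$$x=X(r)+t\lambda(r).$$

We have $r_t+\lambda r_x=0$, so (2.1) is a smooth Euler solution, and

$$q:=w_x=\frac1{\lambda_+T}.$$

**Lemma 3.** *We have $|r(x,t)-\rho^R(x/t)|\lesssim\nu(1+t^{-1})$. Also $r(x,0)\to\mathbf 1_{x>0}$ for $x\neq 0$ as $\nu\to0$.*

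*Proof.* Since $a>0$, we have $\int_{2\nu}^{1-\nu}\delta\,dr\le C\nu$. Put $y=C\nu/t$, and first suppose $2\nu\le r\le1-\nu$.

If $\gamma\le3$, then $\lambda$ is concave and $\lambda(r)-y\lambda'(r)\le x/t\le\lambda(r)$. Hence $r-y\le\rho^R\le r$. If $\gamma>3$, then $\lambda$ is convex and $\lambda(r)\le x/t\le\lambda(r)+y\lambda'(r)\le\lambda(r+y)$. Hence $r\le\rho^R\le r+y$.

For the other values of $r$, monotonicity in $x$ bounds the error by $y+2\nu$. The last assertion holds because $X(r)\to0$ for each fixed $r\in(0,1)$. ∎

### 2.3 Local scales

Let $s=\min\{1,g\}$ and define

$$
h=\frac z{r_x},\qquad\tau=t+\frac{z\delta}r,\qquad\ell=\frac{\epsilon w^{2\alpha-1}}r,\qquad\omega=\nu r^{-s}\tau^{-4/5}.
$$

These are the length and time scales of the profile, the mean free path, and the size of the correctors. Also put $\vartheta(t)=\min\{t^{-9/10},t^{-8/5}\}$, which is integrable on $(0,\infty)$.

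**Lemma 4.** *The following estimates hold:*

$$
q\lesssim\frac1\tau\lesssim\frac wh=\frac n{\lambda_+}\frac r{zT},\qquad\frac\ell w\le K\Big(\frac\nu r\Big)^m,\qquad\frac{\ell w}{h^2}\lesssim Kq,\tag{2.3}
$$

$$
\frac{\ell q}h\lesssim\frac{K\omega}\tau,\qquad\frac{\omega w}h\lesssim\min\{\tau^{-1},\vartheta\},\qquad\omega\lesssim1.\tag{2.4}
$$

*Proof.* The first chain follows from $r_x=nrq/w$ and $zT/r\le\tau\le T$. Next, $\ell/w=\epsilon r^{-\beta}\le K(\nu/r)^m$. Therefore $\ell w/h^2\lesssim K\nu^2/(zT)^2\lesssim Kq$, by (2.2).

We also have $\ell/w\le K\nu^2r^{-1-s}$. For $g\le1$ this follows from $\beta\le1+g$, and for $g>1$ it follows from (2.3). Thus

$$
\ell q/h\lesssim K\nu r^{-s}(\nu/z)T^{-2}\le K\nu r^{-s}T^{-9/5}\le K\omega/\tau.
$$

Finally, (2.2) gives $\omega w/h\lesssim\tau^{-4/5}\nu/(zT)\le\tau^{-4/5-i}$ for $1/10\le i\le4/5$. This proves the second bound in (2.4). Since $\tau^{-1}\lesssim w/h$, it also gives $\omega\lesssim1$. ∎

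We often use $(r,t)$ as coordinates. A dot denotes the time derivative at fixed $r$, and $h\partial_x=z\partial_r$. For a positive function $\varpi$, write $F\in\mathcal S(\varpi)$ if, in these coordinates,

$$
|(z\partial_r)^i\partial_t^jF|\lesssim\varpi\,\tau^{-j}\qquad\text{for all }i,j\ge0.
$$

Each of $r,z,\delta,T,1+T,\tau$ belongs to its own class, and so does every product of real powers of them. The classes multiply, and $\partial_x$ maps $\mathcal S(\varpi)$ into $\mathcal S(\varpi/h)$. A smooth function of elements of $\mathcal S(1)$ lies in $\mathcal S(1)$.

### 2.4 Relative perturbations

Define $W=(\phi,\psi,\zeta)$ by

$$
\rho=re^\phi,\qquad u=w(nc_0+\psi),\qquad\theta=w^2e^\zeta.\tag{2.5}
$$

The material derivative is $D_tF=\dot F+w(\psi-c_0)F_x$. System (1.1) reads

$$
\begin{gathered}
D_t\ln\rho+u_x=0,\qquad D_tu+g\theta\,(\ln(\rho\theta))_x=\frac\epsilon\rho(\mu u_x)_x,\\
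D_t\ln\theta+gu_x=\frac\epsilon{\rho\theta}\big((\kappa\theta_x)_x+\mu u_x^2\big).
\end{gathered}
$$

Substitute (2.5), and use $D_t\ln w=(\psi-c_0)q$ and $nc_0^2=g(n+2)=2\gamma$. We obtain

$$
\mathcal N(W):=\dot W+w\mathsf M(W)W_x-q\mathsf B(W)-\mathcal V[W]=0.\tag{2.6}
$$

Here $\mathsf M=\mathsf A+(\psi-c_0)\mathrm{Id}$ and

$$
\mathsf A=\begin{pmatrix}0&1&0\\ge^\zeta&0&ge^\zeta\\0&g&0\end{pmatrix},\qquad
\mathsf B=-\begin{pmatrix}(n+1)\psi\\(n-1)c_0\psi+\psi^2+2\gamma(e^\zeta-1)\\g(n+1)\psi\end{pmatrix}.
$$

The viscous term has $\mathcal V_1=0$ and

$$
\begin{aligned}
\mathcal V_2&=\ell w\,e^{\alpha\zeta-\phi}\mu_1\big[u_{xx}+\alpha(\ln\theta)_xu_x\big]/w,\\
\mathcal V_3&=\ell w\,e^{\alpha\zeta-\phi}\big[\kappa_1(\ln\theta)_{xx}+\kappa_1(1+\alpha)(\ln\theta)_x^2+\mu_1e^{-\zeta}(u_x/w)^2\big].
\end{aligned}
$$

Since $u_x/w=\psi_x+(nc_0+\psi)q/w$ and $(\ln\theta)_x=\zeta_x+2q/w$, it has the form

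$$
\mathcal V[W]=\ell w\big\{\mathsf D(W)W_{xx}+\mathsf H(W;\psi_x,\zeta_x,q/w)+\mathsf H_0(W)\,q_x/w\big\}.\tag{2.7}
$$

Here $\mathsf D=e^{\alpha\zeta-\phi}\operatorname{diag}(0,\mu_1,\kappa_1)$, and $\mathsf H$ is a quadratic form in its last three arguments. All coefficients are smooth functions of $W$ alone. Note that $q/w\in\mathcal S(h^{-1})$ and $q_x/w\in\mathcal S(h^{-2})$.

## 3. Correctors of arbitrary order

Let $\mathcal Lv=\dot v+w\mathsf M(0)v_x-q\mathsf B'(0)v$. Waves traveling toward the vacuum grow in relative size. We therefore integrate the two transversal families backward from the low-density side.

**Lemma 5.** *For every $F\in\mathcal S(\omega/\tau)$ there is $v\in\mathcal S(\omega)$ with $\mathcal Lv=F$.*

*Proof.* We work in the coordinates $(r,t)$. For $v=(\phi,\psi,\zeta)$, put

$$v_2=\zeta-g\phi,\qquad v_{1}=\psi-\tfrac g{c_0}(\phi+\zeta),\qquad v_{3}=\psi+\tfrac g{c_0}(\phi+\zeta).$$

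With the same combinations of $F$, the equation becomes

$$
\begin{aligned}
\dot v_2-c_0w\partial_xv_2&=F_2,\\
\dot v_1-2c_0w\partial_xv_1-2c_0qv_1&=F_1-2qv_2,\\
\dot v_3+v_3/T&=F_3-(n-1)c_0qv_1-2qv_2.
\end{aligned}
$$

This system is triangular, and $q\,\mathcal S(\omega)\subset\mathcal S(\omega/\tau)$. It suffices to solve each scalar equation with a right side $F\in\mathcal S(\omega/\tau)$.

*The first two equations.* These have the form

$$(\chi T\partial_t-r\partial_r)(r^ev)=\chi r^eTF,$$

with $(\chi,e)=(\frac{\gamma+1}2,0)$ and $(\frac{\gamma+1}4,\frac g2)$ respectively. Checking $g\le1$ and $g\ge1$ separately gives, in both cases,

$$s-e\le2\chi/3.\tag{3.1}$$

The characteristic through $(r,t)$ reaches density $y\in(\nu,r]$ at time

$$
t_y=(r/y)^\chi t+\chi\int_y^r(y'/y)^\chi\,\delta(y')\frac{dy'}{y'}.
$$

We have $dt_y/dy=-\chi T(y,t_y)/y$, and $t_y\to\infty$ as $y\downarrow\nu$. We claim that $\tau_y:=\tau(y,t_y)$ satisfies

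$$\tau_y\gtrsim(r/y)^\chi\,\tau(r,t).\tag{3.2}$$

Certainly $\tau_y\ge t_y\ge(r/y)^\chi t$. On $[r-z(r)/2,r]$, the quantities $y,z(y),\delta(y)$ are comparable to their values at $r$. If $y$ lies in this interval, the term $z(y)\delta(y)/y$ in $\tau_y$ supplies the rest of (3.2). Otherwise, the part of the integral over this interval does.

Define

$$
v(r,t)=-\chi\int_\nu^r(y/r)^e\,(TF)(y,t_y)\,\frac{dy}y.
$$

Each $t$-derivative contributes a factor $(r/y)^\chi/\tau_y\lesssim1/\tau$ to the bound on the integrand. Change variables from $y$ to $t_y$, and use (3.1), (3.2) and $\tau_y\gtrsim\tau+t_y$. This gives

$$
\begin{aligned}
\tau^j|\partial_t^jv|&\lesssim\nu r^{-s}\int_t^\infty(r/y)^{s-e}\tau_y^{-9/5}\,dt_y\\
&\lesssim\nu r^{-s}\tau^{-2/3}\int_0^\infty(\tau+t')^{-17/15}\,dt'\lesssim\omega.
\end{aligned}
$$

Thus $v$ is smooth on each line of constant $r$ and solves the equation along characteristics, so it is smooth. Bounds for the remaining derivatives follow inductively from

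$$z\partial_rv=\chi\frac{zT}r(\dot v-F)-e\frac zr v,\qquad \frac{zT}r\in\mathcal S(\tau).$$

*The third equation.* Take

$$v=T^{-1}\int_{\delta(r)}^t(TF)(r,t')\,dt'.$$

If $t\le\delta$, then $T$ is comparable to $\delta$ on the interval of integration, so
$$|v|\lesssim\nu r^{-s}\int_t^\infty\tau(r,t')^{-9/5}dt'\lesssim\omega.$$
If $t\ge\delta$, then $T$ and $\tau$ are comparable to $t'$ there, so
$$|v|\lesssim\nu r^{-s}t^{-1}\int_0^t(t')^{-4/5}dt'\lesssim\omega.$$

Applying $(z\partial_r)^i$ to $Tv$ gives integrals of the same kind and boundary terms at $t'=\delta$. The latter are $O(\nu r^{-s}\delta^{1/5})=O(T\omega)$. Time derivatives are controlled by $\partial_t(Tv)=TF$. ∎

**Proposition 6.** *For each $N\ge0$ there is $W^N\in\mathcal S(K\omega)$ with $\mathcal N(W^N)\in\mathcal S(K^{N+1}\omega/\tau)$. Moreover, $W^0=0$ and $\mathcal N(0)\in\mathcal S(\ell q/h)$.*

*Proof.* The case $N=0$ follows from (2.7) and (2.4). Given $W^N$, Lemma 5 provides $v\in\mathcal S(K^{N+1}\omega)$ with $\mathcal Lv=-\mathcal N(W^N)$. Set $W^{N+1}=W^N+v$. Then

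$$\mathcal N(W^{N+1})=\mathcal N(W^N+v)-\mathcal N(W^N)-\mathcal Lv.$$

By Taylor's formula and $q\lesssim w/h$, the inviscid part of the right side lies in $\mathcal S(K^{N+2}\omega^2w/h)$. By (2.7), its viscous part lies in $\mathcal S(K^{N+1}\omega\,\ell w/h^2)$. Lemma 4 places both in $\mathcal S(K^{N+2}\omega/\tau)$. ∎

## 4. Weighted nonlinear stability

### 4.1 The weights

Put $m'=m$ if $m>m_*$, and $m'=m_*+1$ otherwise. Then $m'\ge2$ and

$$k:=n(m'-1)+1-2\alpha>\frac{2\gamma}{\gamma+1}.$$

For $U\in\mathbb R^3$, define the quadratic forms

$$
\begin{gathered}
\eta_2=\tfrac12(gU_1^2+U_2^2+U_3^2),\qquad j_2=gU_2(U_1+U_3),\qquad\Gamma=c_0\eta_2-j_2,\\
Q=k\Gamma+(n-1)c_0U_2^2+2\gamma U_2U_3.
\end{gathered}
$$

We have $\Gamma\ge0$, because $g|U_1+U_3|\le c_0(gU_1^2+U_3^2)^{1/2}$. The form $Q$ is positive definite on $\{U_2=0\}$, and completing squares gives

$$\min_{U_1,U_3}Q=\frac\gamma{c_0}\Big(\gamma+1-\frac{2\gamma}k\Big)U_2^2.$$

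Hence $Q$ is positive definite. Fix $a\in(0,1/9]$ so small that

$$2a(\lambda_+\eta_2+10n\Gamma)\le\tfrac12Q.\tag{4.1}$$

Define

$$
\sigma=\frac T{1+T},\quad\Sigma=\frac{w\sigma_x}\sigma,\quad A=\frac\nu{r\sqrt\sigma},\quad L=\frac\ell A,\quad P=\frac{\sigma^{2a}}\ell\Big(\frac r\nu\Big)^{m'-1},\quad\Omega=PL^2.
$$

Thus $P$ is a constant multiple of $rw^k\sigma^{2a}$. Each of the positive weights has logarithmic $x$-derivative $O(1/h)$.

**Lemma 7.** *We have*

$$A^2\le2,\qquad P\ell A\ge1,\qquad L^2q\lesssim K\ell w,\qquad L\lesssim Kh,\tag{4.2}$$

$$0\le\dot\sigma/\sigma\le\lambda_+q,\qquad\Sigma\ge-10nq,\qquad|\Sigma|\lesssim w/h,\qquad A|\Sigma|\lesssim q.\tag{4.3}$$

*Proof.* By (2.2), $A^2\le1+\nu^2/(z^2T)\le2$. Next, $P\ell A=(r/\nu)^{m'-2}\sigma^{2a-1/2}\ge1$. By (2.3),
$$\frac{L^2q}{\ell w}=\frac\ell w\frac{r^2}{\nu^2}\,\sigma q\lesssim K.$$
Multiplying this by $\ell w/(qh^2)\lesssim K$ gives $L\lesssim Kh$.

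For (4.3), we compute

$$\frac{\dot\sigma}\sigma=\frac1{T(1+T)},\qquad\Sigma=\frac{nq\,r\delta'}{T(1+T)}.$$

We have $\delta'\ge-5\delta/(r-\nu)$ and $r/(r-\nu)\le1+\nu/z\le2(1+T)$. These give $\Sigma\ge-10nq$. Finally, $|\delta'|\le5\delta/z$ gives $|\Sigma|\le5nqr/(z(1+T))$. The last two bounds follow from this and $\nu/z\le\sqrt T$. ∎

### 4.2 The stability estimate

Fix $N$ and write $\widetilde W=W^N=(\tilde\phi,\tilde\psi,\tilde\zeta)$. Set

$$
W=\widetilde W+U,\qquad Z=(U_2,U_3),\qquad f=|\mathcal N(\widetilde W)|+h|\partial_x\mathcal N(\widetilde W)|.
$$

With all integrals taken over $x\in\mathbb R$, define

$$
\begin{gathered}
E=\int\big(P|U|^2+\Omega|U_x|^2\big),\qquad G=\int Pq|U|^2,\qquad\mathcal F=\int Pf^2/q,\\
D_0=\int P\ell w|Z_x|^2,\qquad D_1=\int P\ell w|U_x|^2,\qquad D_2=\int\Omega\ell w|Z_{xx}|^2,
\end{gathered}
$$

and $\mathcal D=G+D_1+D_2$.

**Proposition 8.** *There is $c_N>0$ such that, if $K+\int_0^\infty\mathcal F\,dt\le c_N$, then the solution of (1.1) with $U(\cdot,0)=0$ is global and smooth. It has the regularity stated in Theorem 1, and $|U|\le A$, $|W|\le1$.*

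We use the standard local theory for symmetric hyperbolic–parabolic systems [11, 12] in the following form. Suppose the data are bounded, $\inf\rho>0$, $\inf\theta>0$, and their $x$-derivative lies in $H^\infty$. Then there is a unique local smooth solution whose difference from the data is $C^1$ in time with values in $H^\infty$. It continues as long as $(\rho,u,\theta)$ stays in a compact subset of $\{\rho,\theta>0\}$ and its $x$-derivative stays bounded in $H^1$.

*Proof.* For fixed $\epsilon$, every derivative of positive order of $r$ and $\widetilde W$ is $O_\epsilon(1/h)$. Since $dx=h\,dr/z$ and $h\gtrsim_\epsilon z(t+z^{-5})$, we have

$$h^{-1}\in L^\infty_t(L^2_x\cap L^\infty_x),\qquad h^{-2}\in L^2_{t,x}.\tag{4.4}$$

So the local theory applies and $U\in C^1_tH^\infty_x$, which justifies the integrations by parts below. We work on a time interval on which
$$\Upsilon:=K+\sqrt E$$
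is below a sufficiently small constant.

**Step 0: interpolation and the equation for $U$.** Integrate the $x$-derivatives of $PL|U|^2$ and $PL\ell w|Z_x|^2$, using $L\lesssim h$. This gives

$$\sup_xPL|U|^2\lesssim E,\qquad\sup_xPL\ell w|Z_x|^2\lesssim D_0+D_2.$$

The inequality $P\ell A\ge1$ implies $PL\ge A^{-2}$ and $L^2w/\ell\le PL\ell w$. Hence

$$|U|\lesssim A\sqrt E,\qquad J:=\int\Omega\frac{L^2w}\ell|Z_x|^2|U_x|^2\lesssim E\mathcal D.\tag{4.5}$$

Put $\Xi=|Z_x|^2+|Z_x|/h+|U|/h^2$. Using $\ell^2\le2L^2$, (4.2) and (2.3), we obtain

$$
\int\Omega w|Z_x||U_x|^2\le(D_1J)^{1/2}\lesssim\Upsilon\mathcal D,\qquad\int\Omega\ell w\,\Xi^2\lesssim\Upsilon^2\mathcal D.\tag{4.6}
$$

By Lemma 4, Proposition 6, (4.3) and (4.5),

$$
\begin{gathered}
|\widetilde W|+|U|\lesssim\Upsilon,\qquad |\Sigma|\big(|\widetilde W|+|U|\big)\lesssim\vartheta+\Upsilon q,\\
|D_t\widetilde W|+w|\widetilde W_x|+wh|\widetilde W_{xx}|+f\lesssim\vartheta.
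\end{gathered}\tag{4.7}
$$

Subtracting the expression for $\mathcal N(\widetilde W)$ from (2.6) gives

$$D_tU+w\mathsf A(W)U_x=I+V,\tag{4.8}$$

where $V=\mathcal V[W]-\mathcal V[\widetilde W]$ and

$$I=q\big(\mathsf B(W)-\mathsf B(\widetilde W)\big)-w\big(\mathsf M(W)-\mathsf M(\widetilde W)\big)\widetilde W_x-\mathcal N(\widetilde W).$$

These satisfy $V_1=0$ and

$$
\begin{aligned}
|V-\ell w\mathsf D(W)U_{xx}|&\lesssim\ell w\,\Xi,\\
|I-q\mathsf B'(0)U|&\lesssim(\Upsilon q+\vartheta)|U|+f,\\
|I|&\lesssim w|U|/h+f,\\
|I_x|&\lesssim(q+\vartheta)(|U_x|+|U|/h)+f/h.
\end{aligned}\tag{4.9}
$$

Below, $\mathrm{Rem}$ denotes $C(\Upsilon\mathcal D+\vartheta E+\mathcal F)$.

**Step 1: relative entropy.** Let

$$
\begin{aligned}
\eta&=g(e^{-U_1}-1+U_1)+\tfrac12e^{-\tilde\zeta}U_2^2+(e^{U_3}-1-U_3),\\
j&=gU_2(e^{U_1+U_3}-1).
\end{aligned}
$$

Direct calculation gives the exact identity
$$e^{U_1}\nabla_U\eta\cdot\mathsf A(W)U_x=j_x.$$
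Put $\mathcal E_0=\int Pe^{U_1}\eta=\int\rho\,(P/r)e^{-\tilde\phi}\eta$. The continuity equation, (4.8) and (4.7) yield

$$
\mathcal E_0'=\int\Big\{Pe^{U_1}\eta\,D_t\ln(P/r)+(Pw)_xj+Pe^{U_1}\nabla_U\eta\cdot(I+V)\Big\}+O(\vartheta E).
$$

Here

$$
D_t\ln(P/r)=(\psi-c_0)(kq+2a\Sigma)+2a\dot\sigma/\sigma,\qquad(Pw)_x=P\big((n+k+1)q+2a\Sigma\big).
$$

Also,

$$\nabla\eta_2\cdot\mathsf B'(0)U=-(n+1)j_2-(n-1)c_0U_2^2-2\gamma U_2U_3.$$

The leading quadratic part of the inviscid integrand is therefore

$$P\big[-qQ+2a(\eta_2\dot\sigma/\sigma-\Sigma\Gamma)\big]\le-\tfrac12PqQ,$$

by $\Gamma\ge0$, (4.3) and (4.1). By (4.7) and (4.9), the other inviscid terms are bounded by $CP\big((\Upsilon q+\vartheta)|U|^2+f|U|\big)$.

For the viscous term, note that $e^{U_1}\mathsf D(W)$ does not depend on $U_1$. One integration by parts bounds this term by

$$-cD_0+C\int P\ell w|U|\,\Xi.$$

Young's inequality and $\ell w/h^2\lesssim Kq$ now give

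$$\mathcal E_0'+c(G+D_0)\le\mathrm{Rem}.\tag{4.10}$$

**Step 2: first derivatives.** Let $Y=U_x$ and $\mathsf S=\operatorname{diag}(g,e^{-\zeta},1)$. The matrix $\mathsf{SA}$ is symmetric and constant, with $Y\cdot\mathsf{SA}Y=2j_2(Y)$. Put $\mathcal E_1=\frac12\int\Omega\,Y\cdot\mathsf SY$. Differentiating (4.8) and integrating by parts gives

$$
\begin{aligned}
\mathcal E_1'={}&\tfrac12\int w\Omega_x\,Y\cdot\big((\psi-c_0)\mathsf S+\mathsf{SA}\big)Y\\
&+\tfrac12\int Y\cdot\big((\dot\Omega+u_x\Omega)\mathsf S+\Omega D_t\mathsf S+\Omega q\,\mathsf{SA}\big)Y\\
&+\int\Omega\,\mathsf SY\cdot\big(I_x-u_xY-(w\mathsf A)_xY\big)-\int(\Omega\mathsf SY)_x\cdot V.
\end{aligned}
$$

The first line has integrand $w\Omega_x\big(-\Gamma(Y)+O(|W||Y|^2)\big)$. Moreover, $w\Omega_x/\Omega=(1+2a)\Sigma+O(q)$. By $\Gamma\ge0$, (4.3) and (4.7), this integrand is at most $C\Omega(q+\vartheta)|Y|^2$.

The matrices $\mathsf A$ and $\mathsf S$ depend only on $\zeta$. Hence

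$$
\begin{gathered}
|\dot\Omega|/\Omega+|u_x|+|(w\mathsf A)_x|\lesssim q+\vartheta+w|Z_x|,\\
|D_t\mathsf S|\lesssim q+\vartheta+w|Z_x|+|V|,\qquad|\mathsf S_x|\lesssim|Z_x|+1/h.
\end{gathered}
$$

Only the middle entry of $\mathsf S$ varies, and $V_1=0$. Therefore

$$
\begin{aligned}
\mathcal E_1'\le{}&-\int\Omega\,\mathsf SY_x\cdot V+C\int\Omega|V|\,\Xi\\
&+C\int\Omega\Big[(q+\vartheta+w|Z_x|)|Y|^2+\big((q+\vartheta)|U|+f\big)\frac{|Y|}h\Big].
\end{aligned}
$$

By (4.9) and (4.6), the first line is at most $-cD_2+C\Upsilon^2\mathcal D$. The cubic term is controlled by (4.6). Since $L\lesssim h$, the remaining terms are at most

$$C\int\Omega q|Y|^2+C\int (L/h)^2Pq|U|^2+C(\vartheta E+\mathcal F).$$

By (4.2), the two integrals here are $O(K\mathcal D)$. Thus

$$\mathcal E_1'+cD_2\le\mathrm{Rem}.\tag{4.11}$$

**Step 3: dissipation of the density.** Let $\Pi=P\ell$ and $\mathcal C=\int\Pi U_2U_{1x}$. Since $\ell\le\sqrt2L$, we have $|\mathcal C|\le E$. Also,

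$$\mathcal C'=\int\big\{(D_t\Pi)U_2U_{1x}+\Pi U_{1x}D_tU_2-(\Pi U_2)_xD_tU_1\big\}.$$

Insert

$$D_tU_1=-wU_{2x}+I_1,\qquad D_tU_2=-gwe^\zeta(U_1+U_3)_x+I_2+V_2,$$

and use $|D_t\Pi|+w|\Pi_x|\lesssim\Pi w/h$. By (4.9) and Young's inequality, the integrand is at most

$$-c\Pi wU_{1x}^2+C\Pi w\big(|Z_x|^2+|U|^2/h^2\big)+C(\Pi/w)\big(f^2+|V|^2\big).$$

By (4.2), $\Pi/w\le2\Omega/(\ell w)\lesssim P/q$. Together with (2.3), (4.6) and (4.9), this gives

$$\mathcal C'+cD_1\le C(D_0+D_2)+\mathrm{Rem}.\tag{4.12}$$

**Step 4: closing the estimate.** Fix a small constant $\iota>0$. Then $\mathcal E=\mathcal E_0+\mathcal E_1+\iota\mathcal C$ is comparable to $E$. For $\Upsilon$ sufficiently small, (4.10)–(4.12) imply

$$\mathcal E'+c\mathcal D\le C\vartheta\mathcal E+C\mathcal F.$$

Since $\vartheta$ is integrable and $E(0)=0$, Gronwall's inequality yields

$$E(t)+\int_0^t\mathcal D\,dt'\lesssim\int_0^\infty\mathcal F\,dt'.\tag{4.13}$$

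If $c_N$ is small, a continuity argument shows that (4.13) holds throughout the existence interval. Then (4.5) and (4.7) give $|U|\le A$ and $|W|\le1$.

For fixed $\epsilon$, the weights $P,L,\ell w$ are bounded above and below. By (4.4), (4.6) and (4.13), $(\rho,u,\theta)_x$ is bounded in $L^\infty_tL^2_x$ and $(u,\theta)_{xx}$ is bounded in $L^2_{t,x}$.

Now differentiate the evolution equations for $\rho,u,\theta$ twice and test with their second derivatives. Absorb $(u,\theta)_{xxx}$ by the diffusion and use $\|v\|_\infty^2\le2\|v\|_2\|v_x\|_2$. This gives

$$
\frac d{dt}\|(\rho,u,\theta)_{xx}\|_2^2\le C_\epsilon\big(1+\|(u,\theta)_{xx}\|_2^2\big)\big(1+\|(\rho,u,\theta)_{xx}\|_2^2\big).
$$

Gronwall's inequality and the continuation criterion show that the solution is global. ∎

## 5. Proof of Theorem 1

We first verify the hypothesis of Proposition 8 in the two cases.

**The endpoint $b=1/m$, with $m>m_*$.** Take $N=0$. Then $m'=m$ and $f\lesssim\ell q/h$. Using $dx=h\,dr/z$ and (2.3), we get

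$$
\mathcal F\lesssim\int_\nu^1\Big(\frac r\nu\Big)^{m-1}\sigma^{2a}\,\frac\ell w\,\frac{wq}h\,\frac{dr}z\lesssim K\int_\nu^1\frac\nu z\,\frac{\sigma^{2a}}{T^2}\,\frac{dr}z.
$$

Now $\int_0^\infty\sigma^{2a}T^{-2}dt\lesssim\min\{\delta^{2a-1},\delta^{-1}\}$. For $z\ge\nu$,
$$(\nu/z)\,\delta^{2a-1}\le(\nu/z)^{1-(1+a)(1-2a)}\le(\nu/z)^a.$$
For $z\le\nu$, we have $(\nu/z)\delta^{-1}\le(z/\nu)^4$. Hence

$$
\int_0^\infty\mathcal F\,dt\lesssim K\int_\nu^1\min\big\{(\nu/z)^a,(z/\nu)^4\big\}\frac{dr}z\lesssim K.
$$

Fix $K$ to be a sufficiently small constant, and set $\nu=(\epsilon/K)^{1/m}$.

**The case $b<1/m$.** Set $\nu=\epsilon^b$ and $K=\epsilon^{1-mb}$. We have

$$f\lesssim K^{N+1}\tau^{-9/5},\qquad dx=\lambda'(r)T\,dr,\qquad T\le\tau/z.$$

Also $P\lambda'\lesssim K^{-1}\nu^{-C_0}$, with $C_0$ depending only on $\gamma$ and $\alpha$. Since $\tau(r,0)\ge\nu^5z^{-4}$,

$$
\int_0^\infty\mathcal F\,dt\lesssim K^{2N+1}\nu^{-C_0}\int_\nu^1z^{-2}\int_0^\infty\tau^{-8/5}\,dt\,dr\lesssim K^{2N+1}\nu^{-C_0-3}.
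$$

Choose $N$ with $(2N+1)(1-mb)>b(C_0+3)$. Then the hypothesis of Proposition 8 holds for small $\epsilon$.

**Conclusion.** In both cases $\nu$ is a fixed multiple of $\epsilon^b$, and Proposition 8 gives a global solution. The bound $|W|\le1$ and (2.5) imply (1.3). Furthermore,

$$
\big|(\rho,\rho u,\rho\theta)-(r,nc_0rw,rw^2)\big|\lesssim r|W|\lesssim r(A+\omega)\lesssim\nu\big(1+t^{-1/2}+t^{-4/5}\big).
$$

The map $r\mapsto(r,nc_0rw,rw^2)$ is Lipschitz on $[0,1]$, so Lemma 3 gives (1.2).

At $t=0$, we have $W=0$ in the endpoint case and $W=O(K)\to0$ in the other case. Convergence of the initial data also follows from Lemma 3. ∎

## 6. Proof of Theorem 2

We retain only the notation of Section 2.1.

### (a) The corner next to the constant state

Put $h=\sqrt\epsilon$. We may assume $d\le h$. Pass to the Galilean frame in which $u_+=0$, so that the right edge of the wave is $x=c_0t$. Let $y=(x-c_0t)/h$. In the strip $|y|\le2$, $1\le t\le2$, the solution equals $(1,0,1)+O(h)$ and differs from the wave by $O(d)$.

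The relative entropy
$$\eta=\rho\big[g(\rho^{-1}-1+\ln\rho)+\tfrac12u^2+\theta-1-\ln\theta\big]$$
satisfies

$$
\eta_t+\big(u\eta+u(p-g)\big)_x+\epsilon\Big(\frac{\mu u_x^2}\theta+\frac{\kappa\theta_x^2}{\theta^2}\Big)=\epsilon\big(\mu uu_x+(1-\theta^{-1})\kappa\theta_x\big)_x.
$$

Test with $\chi(y,t)^2$, where $\chi$ is a fixed cutoff supported inside the strip. The entropy and its inviscid flux are $O(h^2)$, the derivatives of the cutoff are $O(1/h)$, and the strip has area $O(h)$. Young's inequality and then the Cauchy–Schwarz inequality give

$$\iint\chi^2|(u,\theta)_x|^2\,dx\,dt\lesssim1,\qquad\iint\chi|(u,\theta)_x|\,dx\,dt\lesssim h^{1/2}.\tag{6.1}$$

Let $\mathcal Z=g\rho(\theta+\frac12u^2)+c_0\rho u$. By (1.1),

$$(\partial_t+c_0\partial_x)\mathcal Z+\mathcal G_x=\epsilon\mathcal H_x,\tag{6.2}$$

where

$$\mathcal G=c_0^2\rho u(\theta-1)+\rho u^2\big(c_0+\tfrac g2(u-c_0)\big),\qquad\mathcal H=g\kappa\theta_x+(c_0+gu)\mu u_x.$$

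The gradient of $\mathcal G$ vanishes at $(1,0,1)$, so $\mathcal G-\mathcal G^R=O(hd)$. Also,

$$\mathcal H=\mathcal K_x+O\big(h|(u,\theta)_x|\big),\qquad\mathcal K=g\kappa_1(\theta-1)+c_0\mu_1u.$$

Choose a fixed test function $\varphi(y,t)\ge0$, supported where $\chi=1$, with $\varphi(0,\cdot)\not\equiv0$. The wave satisfies (6.2) with zero right side. Subtract the two equations, test with $\varphi$, and use (6.1). We obtain

$$\Big|\iint\mathcal K\varphi_{yy}\,dx\,dt\Big|\lesssim dh+h^{5/2}.$$

On the other hand, the explicit wave gives

$$\mathcal K=k_0\frac ht\min\{y,0\}+O(h^2+d),\qquad k_0=\frac{2g\kappa_1+2\gamma\mu_1}{\lambda_+}>0.$$

Therefore

$$\iint\mathcal K\varphi_{yy}\,dx\,dt=-k_0h^2\int\varphi(0,t)\frac{dt}t+O(h^3+dh).$$

It follows that $h^2\lesssim dh+h^{5/2}$. For small $\epsilon$, this gives $d\ge ch$.

### (b) The vacuum front

Return to the frame $u_-=0$. Constants may now depend on $\Lambda$. The internal energy equation and the inequality $\epsilon\mu u_x^2-pu_x\ge-p^2/(4\epsilon\mu)$ give

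$$\frac{\epsilon\kappa_1}{1+\alpha}(\theta^{1+\alpha})_{xx}\le(\rho\theta)_t+(\rho u\theta)_x+\frac{p^2}{4\epsilon\mu}.\tag{6.3}$$

By (a), we may assume $0<d<\infty$. Define $\xi>0$ by $(\xi/(2\lambda_+))^n=2d$. Let $M\ge4$ be a large constant, chosen below in terms of $\Lambda$. If $(M+1)\xi>\lambda_+$, then $d\gtrsim1$ and we are done.

Otherwise, $\rho^R=(x/(\lambda_+t))^n\ge2d$ on $[\xi,(M+1)\xi]\times[1,2]$. By (1.3), on this rectangle

$$\rho\asymp x^n,\qquad\theta\asymp x^2,\qquad|u|\lesssim x,$$

with constants independent of $M$.

Take the tent function that vanishes outside $[2,M]$ and has its peak, of height $1$, at $3$. Let $\chi\ge0$ be its convolution with a nonnegative mollifier supported in $(-\frac12,\frac12)$. Then $\chi''$ consists of three bumps, centered at $2$, $3$ and $M$, with masses $1$, $-1-\frac1{M-3}$ and $\frac1{M-3}$. Hence, for $M$ large,

$$\int\theta^{1+\alpha}\,\partial_x^2\big[\chi(x/\xi)\big]\,dx\ge\xi^{1+2\alpha}\big(cM^{1+2\alpha}-C\big)\ge\xi^{1+2\alpha}.$$

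Test (6.3) with $\chi(x/\xi)\varphi(t)$, where $\varphi\in C_c^\infty(1,2)$ is nonnegative and has integral one. This yields

$$\epsilon\,\xi^{1+2\alpha}\lesssim\xi^{n+3}+\epsilon^{-1}\xi^{2n+5-2\alpha}.$$

Since $n+2-2\alpha=n\beta$, the number $H=\xi^{n\beta}/\epsilon$ satisfies $1\lesssim H+H^2$. Thus $H\gtrsim1$, that is, $d^\beta\gtrsim\epsilon$. ∎

## References

1. M. Li, T. Wang, Y. Wang, *The limit to rarefaction wave with vacuum for 1D compressible fluids with temperature-dependent viscosities*, arXiv:1307.3382.
2. M. Hou, L. Liu, S. Wang, L. Xu, *Vanishing viscosity limit to the planar rarefaction wave with vacuum for 3-D full compressible Navier–Stokes equations with temperature-dependent transport coefficients*, arXiv:2308.03156.
3. M. Li, T. Wang, *Zero dissipation limit to rarefaction wave with vacuum for one-dimensional full compressible Navier–Stokes equations*, Commun. Math. Sci. 12 (2014), 1135–1154.
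4. F. Huang, M. Li, Y. Wang, *Zero dissipation limit to rarefaction wave with vacuum for one-dimensional compressible Navier–Stokes equations*, SIAM J. Math. Anal. 44 (2012), 1742–1759.
5. Z. Xin, *Zero dissipation limit to rarefaction waves for the one-dimensional Navier–Stokes equations of compressible isentropic gases*, Comm. Pure Appl. Math. 46 (1993), 621–665.
6. F. Huang, X. Li, *Zero dissipation limit to rarefaction waves for the 1-D compressible Navier–Stokes equations*, Chin. Ann. Math. Ser. B 33 (2012), 385–394.
7. J. Goodman, Z. Xin, *Viscous limits for piecewise smooth solutions to systems of conservation laws*, Arch. Ration. Mech. Anal. 121 (1992), 235–265.
8. F. Huang, Y. Wang, T. Yang, *Vanishing viscosity limit of the compressible Navier–Stokes equations for solutions to a Riemann problem*, Arch. Ration. Mech. Anal. 203 (2012), 379–413.
9. L.-A. Li, D. Wang, Y. Wang, *Vanishing dissipation limit to the planar rarefaction wave for the three-dimensional compressible Navier–Stokes–Fourier equations*, arXiv:2101.04291.
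10. J. Goodman, *Nonlinear asymptotic stability of viscous shock profiles for conservation laws*, Arch. Ration. Mech. Anal. 95 (1986), 325–344.
11. S. Kawashima, *Systems of a hyperbolic-parabolic composite type, with applications to the equations of magnetohydrodynamics*, thesis, Kyoto University, 1983.
12. A. I. Vol'pert, S. I. Hudjaev, *On the Cauchy problem for composite systems of nonlinear differential equations*, Math. USSR-Sb. 16 (1972), 517–544.
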